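\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\CP}{\mathbb{CP}^1}
\numberwithin{equation}{section}

\title{\bf A median proof of the two-disk bound for Neumann eigenvalues
under a curvature upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Long and Zou showed that the Neumann eigenvalues
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of a simply connected Lipschitz
surface with area $A$ and Gaussian curvature at most $K$, where $KA<4\pi$,
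satisfy
\[
 \frac1{\lambda_2}+\frac1{\lambda_3}>\frac2{\lambda_1(D_K(A/2))}.
\]
Here $D_K(A/2)$ is the geodesic disk of curvature $K$ and area $A/2$.
We give a short proof of this theorem in its full generality. The surface is
embedded conformally in the Riemann sphere, and the embedding is dilated until
the equator bisects the area. All trial functions are then pullbacks of one
fixed function, the doubled eigenfunction of the model disk. Bol's inequality
bounds their mass, and a cup product on $S^2\times S^2$ gives the
orthogonality conditions. No profile is optimized, no unequal disks are
compared, and the sign of $K$ plays no role.

\vskip0.1in
\noindent\textbf{Mathematics Subject Classification:} 35P15; 58J50
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
Among planar domains of given area, one disk maximizes the first positive
Neumann eigenvalue, while two equal disks give the supremum of the second. The
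first statement is due to Szeg\H{o}~\cite{Szego} and
Weinberger~\cite{Weinberger}. The second was found by
Girouard--Nadirashvili--Polterovich~\cite{GNP} for simply connected domains,
and was extended to log-subharmonic densities in~\cite{GP}. For domains of
arbitrary topology in Euclidean space, hyperbolic space and the sphere,
see~\cite{BH,FL,BMN}.

The one-disk inequality for surfaces of curvature at most $K$ goes back to
Bandle~\cite{Bandle1972}. Her restriction $KA\le2\pi$ on the area $A$ was
relaxed by Langford--Laugesen~\cite{LL} and then by
Provenzano--Savo~\cite{PS}; the harmonic-mean version is treated
in~\cite{HLWZ} and in the work of Chen--Yang cited there. The two-disk
inequality for $KA<4\pi$ was posed in~\cite[Conjecture~1.4]{LL}.
Liu--Long--Zou~\cite{LLZ} settled it in a stronger reciprocal form, and
Wang--Wang~\cite{WW} independently obtained the bound for the single eigenvalue
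as a case of a Robin inequality. The purpose of this paper is to give a
simpler proof of the reciprocal theorem.

\paragraph{The two classes of surfaces.}
We keep the hypotheses and labels of~\cite{LLZ}. Fix $K\in\R$.
\begin{itemize}
\item[(L)] $\Omega\subset\C$ is a bounded simply connected Lipschitz domain
and $g=\omega|dz|^2$. The weight $\omega$ is continuous and positive on
$\overline\Omega$, and $\Delta\log\omega+2K\omega\ge0$ in the sense of
distributions on $\Omega$.
\item[(G)] $\Omega$ is a relatively compact connected Lipschitz domain in a
surface, and $\overline\Omega$ is homeomorphic to a closed disk. The metric $g$
is smooth near $\overline\Omega$ and has Gaussian curvature at most $K$ on
$\Omega$.
\end{itemize}
Let $\mu$ be the area measure of $g$ and $A=\mu(\Omega)$. For
$u\in H^1(\Omega)$ write
\[
 E(u)=\int_\Omega|\nabla u|_g^2\,d\mu,\qquad M(u)=\int_\Omega|u|^2\,d\mu .
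\]
By Rellich's theorem these forms have a discrete spectrum
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, listed with multiplicity. We fix
real $L^2(\mu)$-orthonormal eigenfunctions $\phi_0,\phi_1,\ldots$, with
$\phi_0$ constant. The geodesic disk of area $s$ in the simply connected space
form $\mathbb M_K$ is denoted by $D_K(s)$, and its first positive Neumann
eigenvalue by $\beta_K(s)$.

\begin{theorem}[{\cite[Theorem~1.1]{LLZ}}]\label{thm:main}
Let $(\Omega,g)$ belong to class \textup{(L)} or \textup{(G)}, with $KA<4\pi$.
Then
\begin{equation}\label{eq:main}
 \frac1{\lambda_2}+\frac1{\lambda_3}>\frac2{\beta_K(A/2)},
 \qquad\text{and hence}\qquad \lambda_2<\beta_K(A/2).
\end{equation}
\end{theorem}

The area condition holds automatically when $K\le0$, and $\lambda_1$ may be
multiple. We also recover the following two complements from~\cite{LLZ}.

\begin{proposition}\label{prop:sharp}
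For fixed $K$ and $A$ with $KA<4\pi$, neither constant in \eqref{eq:main} can
be improved in either class.
\end{proposition}

\begin{theorem}\label{thm:critical}
Let $(\Omega,g)$ belong to class \textup{(L)} or \textup{(G)}, with $KA=4\pi$.
Then $\lambda_2^{-1}+\lambda_3^{-1}\ge K^{-1}$ and $\lambda_2\le2K$.
\end{theorem}

\paragraph{Method and earlier work.}
The proof in~\cite{LLZ} splits $\Omega$ along the zero set of the difference of
two Green functions. The two pieces generally have different areas, and much of
that proof deals with this imbalance. A radial profile is optimized for each
pair of poles and is controlled through an integral operator. The resulting
value is then maximized over pairs of unequal model disks, by concavity of a
Riccati function for $K\ge0$ and by another argument for $K<0$. Two-pole Green
functions and Riccati concavity also underlie~\cite{WW}.

We split $\Omega$ along the \emph{median} level instead, so that there is no
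imbalance. One half need no longer be a disk. However, almost every level curve
bounds a disk on one of its sides, and for $KA\le4\pi$ Bol's lower bound for
its length is weakest when that side is the smaller one. This is enough to run
the classical comparison of Szeg\H{o} and Bandle on both halves, with the fixed
profile of $D_K(A/2)$. The median normalization and the resulting
Proposition~\ref{prop:comparison} are the new part of the paper. Because the
profile is fixed, continuity in the poles is elementary, and a pole on the
boundary needs no separate spectral estimate. We also replace the homotopy and
Jacobian computation of~\cite{LLZ} by Hopf's cup-product proof that $S^2$ is
not an H-space~\cite{Hopf}, \cite[Section~3.C]{Hatcher}.

Several ingredients are borrowed. From~\cite{LLZ} we take the quotient of two
disk automorphisms and its extension to the closed bidisk, the mollification in
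Lemma~\ref{lem:bol}, and the idea of excluding equality by a corner in the
metric. When the median is zero, our trial functions have the folded form
of~\cite{GNP}. Splitting a function at its median is familiar from proofs of
Cheeger's inequality~\cite{Cheeger}. The passage to reciprocal sums is
classical~\cite{Szego,Hersch}.

\paragraph{Scope.}
Apart from textbook analysis and topology, the only result we quote is Bol's
inequality for smooth metrics. We do not reprove the further results
of~\cite{LLZ}, such as the quantitative deficits, the convergence of the whole
spectrum along smooth extremizing domains, or sharpness at $KA=4\pi$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:median}
constructs the trial functions and estimates them. Section~\ref{sec:center}
chooses the poles and proves Theorems~\ref{thm:main} and~\ref{thm:critical}.
Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}.

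\section{Conformal coordinates and the model disk}\label{sec:prelim}
From now on $KA\le4\pi$. Put $m=A/2$, $\beta=\beta_K(m)$, and
\[
 I(s)=s(4\pi-Ks),\qquad J(s)=\min\{I(s),I(A-s)\}\qquad(0\le s\le A).
\]
Since $I(A-s)-I(s)=(A-2s)(4\pi-KA)$, we have
\begin{equation}\label{eq:J}
 J(s)=J(A-s)=I(s)\qquad(0\le s\le m).
\end{equation}

\subsection{The disk coordinate and Bol's inequality}
In both classes $\Omega$ is conformally equivalent to the unit disk $\D$. For
(L) this is the Riemann mapping theorem. For (G), uniformization gives $\D$ or
$\C$. In the second case, logarithmic cutoffs on $\C$ would be compactly
supported functions converging to $1$ in $H^1(\Omega)$, which contradicts the
continuity of the boundary trace.

We identify $\Omega$ with $\D$. In every conformal coordinate
$g=h|dz|^2$, where $h$ is positive and continuous and
\begin{equation}\label{eq:curv}
 \Delta\log h+2Kh\ge0\quad\text{in distributions}.
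\end{equation}
Indeed, a conformal change of variable $\Psi$ preserves \eqref{eq:curv} because
$\log|\Psi'|$ is harmonic. The energy $E$ is conformally invariant. A bounded,
locally Lipschitz function of finite energy belongs to $H^1(\Omega)$.

\begin{lemma}[Bol's inequality]\label{lem:bol}
Let $h$ be positive and continuous near a closed Euclidean disk $Q$, and
satisfy \eqref{eq:curv} there. In the metric $h|dz|^2$, the area $s$ and the
perimeter $L$ of $Q$ satisfy $L^2\ge s(4\pi-Ks)$.
\end{lemma}
\begin{proof}
For smooth $h$ and any real $K$ this is the classical inequality;
see~\cite{Bol,BandleBook,CF}. In general, let $\eta_n$ be standard mollifiers
and put $h_n=\exp(\eta_n*\log h)$. Near $Q$, both $h_n$ and $\eta_n*h$ converge
uniformly to $h$. By \eqref{eq:curv}, the curvature of $h_n|dz|^2$ is at most
$K(\eta_n*h)/h_n=K+o(1)$. Apply the smooth inequality and let $n\to\infty$.
\end{proof}

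\subsection{The doubled model disk}
The metric of $D_K(m)$ is $dr^2+S(r)^2d\theta^2$ for $0<r\le R$, where
$S''=-KS$, $S(0)=0$ and $S'(0)=1$. In the variable $t=-\int_r^R ds/S(s)\le0$
it becomes $p(t)(dt^2+d\theta^2)$ with $p=S^2$, so $e^{t+i\theta}$ is a
conformal coordinate. Extend $p$ evenly to $\R$, which amounts to gluing two
copies of the disk along their boundaries. Define
\[
 \alpha_0(t)=2\pi\int_{-\infty}^t p(s)\,ds .
\]
This is an increasing $C^1$ diffeomorphism from $\R$ onto $(0,A)$, and
$\alpha_0(-t)=A-\alpha_0(t)$. Geodesic disks in $\mathbb M_K$ give equality in
Bol's inequality, so $4\pi^2p=I(\alpha_0)$ for $t\le0$. By \eqref{eq:J},
\begin{equation}\label{eq:modelode}
 2\pi\alpha_0'=J(\alpha_0)\quad\text{on }\R,\qquad \alpha_0(0)=m .
\end{equation}
Differentiating $4\pi^2p=I(\alpha_0)$ gives $(\log p)'=2-K\alpha_0/\pi$ for
$t<0$. As $Km\le2\pi$, the function $p$ is strictly increasing on
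$(-\infty,0]$. As $p$ is even, the same formula gives
\begin{equation}\label{eq:corner}
 (\log p)''+2Kp=-\frac{4\pi-KA}{\pi}\,\delta_0\quad\text{in }\mathcal D'(\R).
\end{equation}

The next lemma is classical, and we include the usual proof
(compare~\cite{Bandle1972,LLZ}).

\begin{lemma}\label{lem:model}
There is an even positive function $f\in C^1(\R)$, with $f'>0$ on
$(-\infty,0)$, such that
\[
 U(e^{t+i\theta})=f(t)e^{i\theta},\qquad U(0)=U(\infty)=0,
\]
defines a Lipschitz function on the Riemann sphere $\Ch$, and
\begin{equation}\label{eq:M0}
 2\pi\int_\R(f'^2+f^2)\,dt=\beta M_0,\qquad\text{where }
 M_0=\int_\R f^2\alpha_0'\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Separate variables on $D_K(m)$. The least Neumann eigenvalue $\nu$ among the
nonradial modes has an eigenfunction $v(r)e^{i\theta}$ with $v>0$ on $(0,R]$.
Suppose $u(r)$ is a radial Neumann eigenfunction with eigenvalue $\lambda>0$.
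Since $(S'/S)'=-S^{-2}$, differentiating its equation shows that
$u'(r)e^{i\theta}$ is a Dirichlet eigenfunction with the same eigenvalue. Its
Rayleigh quotient is $\lambda$, so $\lambda\ge\nu$. Thus $\nu=\beta$.

Put $f(t)=v(r)$ for $t\le0$. Then $f''=(1-\beta p)f$, and $f'=Sv'$ vanishes at
$-\infty$ and at $0$. Because $p$ increases strictly from $0$, the function
$f''$ is first positive and then negative. Hence $f'>0$ on $(-\infty,0)$.
Extend $f$ evenly. Then $U$ is the model eigenfunction on $\overline\D$, and
$U(1/\bar\zeta)=U(\zeta)$, so $U$ is Lipschitz on $\Ch$. Finally,
\eqref{eq:M0} is the Rayleigh identity for the two copies of the disk.
\end{proof}

\section{Two-pole maps and median comparison}\label{sec:median}
\subsection{Conformal embeddings in the sphere}
For $a,b\in\overline\D$ and $z\in\D$ put
\[
 B_a(z)=\frac{a-z}{1-\bar az},\qquad \Xi=\Xi_{a,b}=\frac{B_a}{B_b},\qquad
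 T=T_{a,b}=\log|\Xi_{a,b}| .
\]
If $|a|=1$, then $B_a$ is the constant $a$. Call the pair $(a,b)$
\emph{degenerate} if $a=b$ or $|a|=|b|=1$. For a degenerate pair, $\Xi$ is a
constant of modulus one. For every other pair it is a nonconstant meromorphic
function.

\begin{lemma}\label{lem:embedding}
For a nondegenerate pair, $\Xi:\D\to\Ch$ is injective. Each of the two open
hemispheres $\{|\zeta|<1\}$ and $\{1<|\zeta|\le\infty\}$ is either contained in
$\Xi(\D)$ or disjoint from it.
\end{lemma}
\begin{proof}
Let $|\zeta|<1$. The solutions of $\Xi=\zeta$ are the zeros of
$B_a-\zeta B_b$. Since $|B_a|=|B_b|=1$ on $\partial\D$, Rouch\'e's theorem
gives exactly one solution in $\D$ if $|a|<1$, and none if $|a|=1$. Exchanging
$a$ and $b$ treats the other hemisphere. A value on the unit circle cannot be
taken twice, since by the open mapping theorem all nearby values would be too.
\end{proof}

\subsection{The median and the trial functions}
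\begin{lemma}\label{lem:median}
For each $(a,b)\in\overline\D^2$ there is exactly one number $\tau=\tau(a,b)$
with
\[
 \mu\{T<\tau\}\le m,\qquad \mu\{T>\tau\}\le m,
\]
and it depends continuously on $(a,b)$. For a nondegenerate pair, both measures
equal $m$ and $T$ takes the value $\tau$.
\end{lemma}
\begin{proof}
For a degenerate pair $T=0$, and we take $\tau=0$. Otherwise $T$ is a
nonconstant harmonic function on the connected set $\D\setminus\{a,b\}$. Its
level sets are null, so some level $\tau$ bisects the area. Its range is an open
interval, which must contain $\tau$. Nonempty open sets have positive area, so
in both cases
\begin{equation}\label{eq:strictmedian}
 \mu\{T<\tau+\varepsilon\}>m,\qquad \mu\{T>\tau-\varepsilon\}>m
 \qquad\text{for every }\varepsilon>0 .
\end{equation}
This proves uniqueness. If $(a_n,b_n)\to(a,b)$, then $T_{a_n,b_n}\to T$ on
$\D\setminus\{a,b\}$. By Fatou's lemma, for fixed $\varepsilon$ and large $n$
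the inequalities \eqref{eq:strictmedian} hold with $T_{a_n,b_n}$ in place of
$T$. They force $|\tau(a_n,b_n)-\tau|<\varepsilon$.
\end{proof}

Our trial functions are
\begin{equation}\label{eq:trial}
 F_{a,b}=U\circ Z_{a,b},\qquad Z_{a,b}=e^{-\tau(a,b)}\,\Xi_{a,b}.
\end{equation}
They are bounded by $f(0)$. If $(a_n,b_n)\to(a,b)$, then
$F_{a_n,b_n}\to F_{a,b}$ almost everywhere, by Lemma~\ref{lem:median}.
Multiplying $\Xi$ by a constant $c$ with $|c|=1$ does not change $\tau$, and
$U(c\zeta)=cU(\zeta)$. Therefore
\begin{equation}\label{eq:faces}
 F_{a,b}=aF_{1,b}\quad\text{if }|a|=1,\qquad
 F_{a,b}=\bar bF_{a,1}\quad\text{if }|b|=1 .
\end{equation}
For a degenerate pair, $F_{a,b}$ is a nonzero constant.

\subsection{Energy and mass}
\begin{proposition}\label{prop:comparison}
For a nondegenerate pair, $F=F_{a,b}$ belongs to $H^1(\Omega;\C)$ and satisfies
\begin{equation}\label{eq:comparison}
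 E\bigl(\operatorname{Re}(cF)\bigr)\le\tfrac12\beta M_0\quad(|c|=1),
 \qquad M(F)\ge M_0 .
\end{equation}
The mass inequality is strict if $KA<4\pi$.
\end{proposition}
\begin{proof}
Write $Z=Z_{a,b}=e^{t+i\theta}$. By Lemma~\ref{lem:embedding}, $(t,\theta)$ is a
conformal coordinate on $\D\setminus\{a,b\}$. Its range is an open subset $W$
of the cylinder $\R\times(\R/2\pi\mathbb Z)$. On $W$ we have
$g=\sigma\,(dt^2+d\theta^2)$ and $F=f(t)e^{i\theta}$. Set $\sigma=0$ outside
$W$.

\emph{Energy.} For $c=e^{i\gamma}$ we have
$\operatorname{Re}(cF)=f(t)\cos(\theta+\gamma)$. Its Dirichlet integral over
$W$ is at most that over the whole cylinder, which equals
$\pi\int_\R(f'^2+f^2)\,dt=\frac12\beta M_0$. Since $F$ is also bounded and
locally Lipschitz, it belongs to $H^1(\Omega;\C)$.

\emph{Length of the levels.} Put
\[
 \alpha(t)=\mu\{|Z|<e^t\}=\int_{-\infty}^t\int_0^{2\pi}\sigma(s,\theta)\,d\theta\,ds,
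 \qquad L(t)=\int_0^{2\pi}\sqrt{\sigma(t,\theta)}\,d\theta .
\]
The function $\alpha$ is absolutely continuous and nondecreasing, and
$\alpha(0)=m$ by the choice of $\tau$. For $t\ne-\tau$, the circle
$|\zeta|=e^{t+\tau}$ bounds a closed round disk $Q\subset\Ch$ that lies in one
of the two open hemispheres. The area of $\Xi^{-1}(Q)$ is $\alpha(t)$ or
$A-\alpha(t)$. By Lemma~\ref{lem:embedding} there are two possibilities. If
$Q\subset\Xi(\D)$, then Lemma~\ref{lem:bol}, in the coordinate $\Xi$ or
$1/\Xi$, gives $L(t)^2\ge J(\alpha(t))$. If $Q$ misses $\Xi(\D)$, this area is
zero and $J(\alpha(t))=0$. Together with Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:key}
 2\pi\alpha'(t)=2\pi\int_0^{2\pi}\sigma(t,\theta)\,d\theta
 \ \ge\ L(t)^2\ \ge\ J(\alpha(t))\qquad\text{for almost every }t .
\end{equation}

\emph{Mass.} Consider $\alpha_0^{-1}\circ\alpha$ on the interval where
$0<\alpha<A$. It vanishes at $0$, and by \eqref{eq:modelode} and \eqref{eq:key}
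its derivative is $2\pi\alpha'/J(\alpha)\ge1$ almost everywhere. Hence
\[
 \alpha(t)\le\alpha_0(t)\quad(t\le0),\qquad
 \alpha(t)\ge\alpha_0(t)\quad(t\ge0),
\]
these inequalities being trivial outside that interval. The derivative $(f^2)'$
is positive for $t<0$ and negative for $t>0$, and $f(\pm\infty)=0$. Integration
by parts therefore gives
\begin{equation}\label{eq:mass}
 M(F)-M_0=\int_\R f^2(\alpha'-\alpha_0')\,dt
 =\int_\R(f^2)'(\alpha_0-\alpha)\,dt\ \ge\ 0 .
\end{equation}

\emph{Strictness.} Suppose $M(F)=M_0$. Then $\alpha=\alpha_0$ by
\eqref{eq:mass}, so equality holds throughout \eqref{eq:key}. By the equality
case of Cauchy--Schwarz, $\sigma(t,\theta)=\alpha_0'(t)/(2\pi)=p(t)$ almost
everywhere, and hence everywhere on $W$ by continuity. The open set $W$ meets
the circle $t=0$, by Lemma~\ref{lem:median}. Near such a point,
\eqref{eq:curv} says that $(\log p)''+2Kp\ge0$. If $KA<4\pi$, this contradicts
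\eqref{eq:corner}.
\end{proof}

\section{Choice of the poles and the eigenvalue estimate}\label{sec:center}
\subsection{A common zero of the moments}
\begin{lemma}\label{lem:zero}
Let $V:\overline\D^2\to\C^2$ be continuous. Suppose that $V(a,b)=aV(1,b)$
whenever $|a|=1$, and that $V(a,b)=\bar bV(a,1)$ whenever $|b|=1$. Then $V$ has
a zero.
\end{lemma}
\begin{proof}
Suppose not, and let $[V(a,b)]\in\CP$ be the complex line through $V(a,b)$.
This line does not change as $a$ moves along $\partial\D$, or as $b$ does.
Writing $S^2=\overline\D/\partial\D$, we obtain a continuous map
$v:S^2\times S^2\to\CP$. Let $d_1,d_2$ be the degrees of its restrictions
$a\mapsto[V(a,1)]$ and $b\mapsto[V(1,b)]$ to the two factors.

The map $V(\cdot,1)$ lifts the first restriction through the Hopf fibration
$\C^*\to\C^2\setminus\{0\}\to\CP$. Its boundary loop $a\mapsto aV(1,1)$ winds
once around a fiber. The connecting homomorphism $\pi_2(\CP)\to\pi_1(\C^*)$
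therefore sends the class of this restriction to a generator, and so
$d_1\ne0$. In the same way $d_2\ne0$.

Let $u$ generate $H^2(\CP;\mathbb Z)$, and write
$H^*(S^2\times S^2;\mathbb Z)=\mathbb Z[x,y]/(x^2,y^2)$. Then
$v^*u=d_1x+d_2y$. Since $u^2=0$, we get
\[
 0=v^*(u^2)=(d_1x+d_2y)^2=2d_1d_2\,xy\ne0,
\]
a contradiction.
\end{proof}

\subsection{The reciprocal inequality}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:critical}]
Define
\[
 V(a,b)=\Bigl(\int F_{a,b}\,d\mu,\ \int F_{a,b}\,\phi_1\,d\mu\Bigr).
\]
This map is continuous on $\overline\D^2$ by dominated convergence. By
\eqref{eq:faces} and Lemma~\ref{lem:zero}, it vanishes at some pair $(a,b)$.
That pair is nondegenerate, because a nonzero constant has nonzero integral.

Put $F=F_{a,b}$, choose $c$ with $|c|=1$ such that $c\int F\phi_2\,d\mu$ is
real, and write $cF=X+iY$. Then $X$ is orthogonal to $\phi_0,\phi_1$, and $Y$ is
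orthogonal to $\phi_0,\phi_1,\phi_2$. The energy bound in \eqref{eq:comparison}
applies to both $X=\operatorname{Re}(cF)$ and $Y=\operatorname{Re}(-icF)$. By
Proposition~\ref{prop:comparison} and Rayleigh's principle,
\[
 M_0\le M(F)=M(X)+M(Y)\le\frac{E(X)}{\lambda_2}+\frac{E(Y)}{\lambda_3}
 \le\frac{\beta M_0}2\Bigl(\frac1{\lambda_2}+\frac1{\lambda_3}\Bigr).
\]
If $KA<4\pi$, the first inequality is strict, which gives the reciprocal bound
in \eqref{eq:main}. If $KA=4\pi$, the model disk is a hemisphere and
$\beta=2K$, which gives the reciprocal bound in Theorem~\ref{thm:critical}. The
bounds for $\lambda_2$ follow from $\lambda_2\le\lambda_3$.
\end{proof}

\section{Sharpness of the constants}\label{sec:sharp}
As in~\cite{LLZ}, the examples are two slightly overlapping disks. Neumann
bracketing is enough for the statement needed here.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
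Let $R$ be the radius of $D_K(m)$. For $R'>R$ close to $R$, cut a small segment
off a disk of radius $R'$ in $\mathbb M_K$ along a geodesic chord, so that the
remaining piece $P$ has area $m$. As $R'\downarrow R$, the chord shrinks to a
point, and its angles with the radii tend uniformly to $\pi/2$. Thus
$P=\{r<R_P(\theta)\}$ in polar coordinates, with $R_P\to R$ in $W^{1,\infty}$.
The maps $(r,\theta)\mapsto(rR_P(\theta)/R,\theta)$ from $D_K(m)$ onto $P$ have
bi-Lipschitz constants tending to one. By min--max, $\lambda_1(P)\to\beta$.

Let $\Omega$ consist of $P$, its mirror image across the chord, and the open
chord. This is the union of two disks whose boundaries cross transversally, and
it has area $A$ and curvature $K$. It belongs to class (G), and also to class
(L) in a Euclidean, Poincar\'e or stereographic chart. Cutting along the chord
does not raise the Neumann eigenvalues, so
\[
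 \lambda_3(\Omega)\ge\lambda_2(\Omega)\ge\lambda_2(P\sqcup P)=\lambda_1(P)
 \longrightarrow\beta .
\]
In view of \eqref{eq:main}, it follows that $\lambda_2(\Omega)\to\beta$ and
$\lambda_2(\Omega)^{-1}+\lambda_3(\Omega)^{-1}\to2/\beta$.
\end{proof}

\end{document}
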